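\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \C {\mathbb{C}}
\def \P {\mathbb{P}}
\def \TT {\mathbb{T}}
\def \QQ {\mathcal{Q}}
\def \G {\mathrm{Gr}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[A product formula for Landau--Ginzburg models]
{A product formula for Landau--Ginzburg models of complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przyjalkowski and Shramov proved that the Landau--Ginzburg models which
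Batyrev, Ciocan-Fontanine, Kim, and van Straten attach to Fano complete
intersections in Grassmannians of planes are birational to tori, on which the
superpotentials are Laurent polynomials with the expected periods.
We give a short proof. One change of variables, independent of the complete
intersection, turns the model into Givental's model for a complete intersection
in a projective space, with the quantum parameter replaced by a fixed Laurent
polynomial. The periods are then computed by the multinomial theorem.
The argument gives a closed formula and applies to all Grassmannians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror Symmetry predicts that Gromov--Witten invariants of a Fano variety can be
read from the periods of a dual object, its Landau--Ginzburg model. In the most
concrete version of the prediction the dual object is a Laurent polynomial, and
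the constant terms of its powers are the coefficients of the regularized
$I$-series of the variety. Such a polynomial is called a \emph{weak
Landau--Ginzburg model}.

For complete intersections in toric varieties, Givental~\cite{Gi97} and Hori and
Vafa~\cite{HV00} constructed mirrors that are subvarieties of tori with a
function on them, the \emph{superpotential}. If the ambient variety is a
projective space, an easy substitution converts this mirror to a Laurent
polynomial, see~\cite[\S3.2]{Prz13}. A mirror of a Grassmannian was written down
by Eguchi, Hori, and Xiong~\cite{EHX97}. Starting from it, Batyrev,
Ciocan-Fontanine, Kim, and van Straten~\cite{BCFKS97},~\cite{BCFKS98} extended
Givental's construction to complete intersections in Grassmannians; we refer to
the resulting mirrors as \emph{BCFKS models}. Przyjalkowski and
Shramov~\cite[Theorems~1.1 and~5.3]{PSh14} showed that for Grassmannians of
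planes the BCFKS models can be transformed to weak Landau--Ginzburg models. We
reprove their result in the following explicit form.

\begin{theorem}[Theorem~\ref{theorem:main} and Corollary~\ref{corollary:main}]
\label{theorem:intro}
Let $Y\subset\G(2,k+2)$ be a smooth complete intersection of hypersurfaces of
degrees $d_1,\ldots,d_l$, where $d_0=k+2-\sum_{p=1}^l d_p\ge 1$. Put $z_k=1$ and
\begin{multline*}
f_Y=y_1+\ldots+y_{d_0-1}+\\
+\frac{z_1+\ldots+z_k}{y_1\cdots y_{d_0-1}}\cdot
\prod_{i=1}^{k-1}\left(1+\frac{z_{i+1}}{z_i}\right)\cdot
\prod_{p=1}^{l}\frac{(1+x_{p,1}+\ldots+x_{p,d_p-1})^{d_p}}{x_{p,1}\cdots x_{p,d_p-1}}.
\end{multline*}
Then the BCFKS model of $Y$ is birational to $(\C^*)^{2k-l}$ in such a way that
its superpotential becomes $f_Y$. After subtracting its constant term, which
vanishes for $d_0>1$, the polynomial $f_Y$ is a weak Landau--Ginzburg model
of~$Y$.
\end{theorem}

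The proof in~\cite{PSh14} is an induction on the equations with six kinds of
steps. Shorter approaches were found afterwards. Prince~\cite{Pr17} obtained
torus charts by the method of~\cite[\S5]{CKP14}. Doran and Harder~\cite{DH15}
obtained them for all Grassmannians from their theory of amenable collections,
leaving the periods aside. The closest work to ours is~\cite{PSh15}, which
treats both the charts and the periods for all Grassmannians. There one assigns
to every equation a system of weights, defined separately for horizontal,
vertical, and mixed blocks of a quiver. These weights give an action of an
$l$-dimensional torus, and a choice of weight variables with a unitriangular
weight matrix gives a section of the quotient map. The periods are then compared
by taking residues over suitably chosen cycles.

Our proof rests on one identity. The mirror of $\G(n,N)$ is a sum of $N$ Laurent
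polynomials $T_1,\ldots,T_N$, and the BCFKS equations are linear in them. We take
\emph{the polynomials $T_s$ themselves as coordinates}. Together with some
further coordinates~$z$ they satisfy the single relation
\begin{equation}\label{eq:product}
T_1\cdots T_N=P(z),
\end{equation}
where $P$ is a Laurent polynomial. This is the mirror $T_1\cdots T_N=q$ of
$\P^{N-1}$ with $P(z)$ in place of $q$, so everything is reduced to a projective
space before the degrees $d_p$ are even chosen. No types of blocks, weight
matrices, or quotients appear. No residues or cycles are needed either: the
variables $z$ are separated from the others, and the periods follow from the
multinomial theorem. Moreover, the $T_s$ may be distributed among the equations
arbitrarily, and not only consecutively as in~\cite{PSh14} and~\cite{PSh15}.

Two ingredients are borrowed. The idea of rescaling blocks by monomials comes
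from~\cite{PSh14} and~\cite{PSh15}; in fact, $P$ is the polynomial
that~\cite{PSh15} produces for a section by $N-1$ hyperplanes. The substitution
that solves the linear equations is the one for projective spaces
from~\cite[\S3.2]{Prz13}. What is new, to our knowledge, is the non-monomial
coordinate system~\eqref{eq:product} and the reduction it provides. Like the
earlier proofs, ours quotes the $I$-series of the Grassmannian and the Quantum
Lefschetz Theorem in order to know which series has to be matched. Nothing else
is quoted, and the birational statement uses neither result.

\medskip

Sections~\ref{section:weak} and~\ref{section:Grassmannians} collect the
definitions and the two quoted results. In Section~\ref{section:main} we state
the main theorem, including the step-by-step form it has in~\cite{PSh14}.
Identity~\eqref{eq:product} is established in Section~\ref{section:blocks}, the
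main theorem is deduced in Section~\ref{section:proof}, and the periods are
computed in Section~\ref{section:periods}. Sections~\ref{section:examples}
and~\ref{section:discussion} contain examples and final remarks.

\medskip

{\bf Notation and conventions.} The ground field is $\C$. The symbol $[a,b]$
stands for the set of integers $i$ with $a\le i\le b$. Empty products equal~$1$.
The constant term of a Laurent polynomial $f$ is denoted by $[f]$, and
$[e^{tf}]=\sum_{m\ge 0}[f^m]t^m/m!$. Degrees of hypersurfaces are taken in the
Pl\"ucker embedding. A rational map is \emph{birational onto} a closed subset $H$
if $H$ is the closure of its image and the induced map to $H$ is birational.

\section{Weak Landau--Ginzburg models}
\label{section:weak}

Let $X$ be a smooth Fano variety. The constant term of its $I$-series,
restricted to the anticanonical direction, is
$$
I_0^X(t)=1+\sum_{\beta}\langle\tau_{-K_X\cdot\beta-2}\,\mathrm{pt}\rangle_\beta\cdot
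t^{-K_X\cdot\beta}.
$$
Here $\beta$ runs over effective curve classes with $-K_X\cdot\beta\ge 2$, and the
coefficients are the one-pointed descendant Gromov--Witten invariants of genus
zero of the point class. The regularized series $\widetilde{I}_0^X(t)$ is
obtained by multiplying the coefficient of $t^m$ by~$m!$.

\begin{definition}[{see~\cite[\S\S1--2]{PSh14}}]
A Laurent polynomial $f$ in $\dim X$ variables is a \emph{weak Landau--Ginzburg
model} of $X$ if $\sum_m[f^m]t^m=\widetilde{I}_0^X(t)$ or, equivalently,
$[e^{tf}]=I_0^X(t)$.
\end{definition}

\section{Complete intersections in Grassmannians}
\label{section:Grassmannians}

Let $n,k\ge 2$, $N=n+k$, and $G=\G(n,N)$. Grassmannians of planes correspond to
$n=2$, but the general case takes no extra work. On the torus $\TT$ with
coordinates $a_{i,j}$, $i\in[1,k]$, $j\in[1,n]$, consider the functions
\begin{equation}\label{eq:T}
\begin{aligned}
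T_1&=a_{1,1}, &\qquad
T_{i+1}&=\sum_{j=1}^n\frac{a_{i+1,j}}{a_{i,j}},\quad i\in[1,k-1],\\
T_N&=\frac{1}{a_{k,n}}, &
T_{k+j}&=\sum_{i=1}^k\frac{a_{i,j+1}}{a_{i,j}},\quad j\in[1,n-1].
\end{aligned}
\end{equation}
Their sum $W=T_1+\ldots+T_N$ is the Eguchi--Hori--Xiong mirror of $G$.

Let $Y\subset G$ be a smooth Fano complete intersection of hypersurfaces of
degrees $d_1,\ldots,d_l$, so that $d_0=N-d_1-\ldots-d_l\ge 1$. Take any partition
\begin{equation}\label{eq:partition}
[1,N]=E_0\sqcup E_1\sqcup\ldots\sqcup E_l,\qquad |E_p|=d_p,
\end{equation}
and put $\Sigma_p=\sum_{s\in E_p}T_s$.

\begin{definition}[{see~\cite{BCFKS97} and~\cite[\S4]{PSh14}}]
The \emph{BCFKS model} of $Y$ for the partition~\eqref{eq:partition} is
$$
LG(Y)=\{\Sigma_1=\ldots=\Sigma_l=1\}\subset\TT
$$
with the superpotential $\Sigma_0$.
\end{definition}

The series $I_0^Y$ is determined by the following two results. We use them only
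in Corollary~\ref{corollary:main}. The first one was proposed
in~\cite[Conjecture~5.2.3]{BCFKS97}.

\begin{theorem}[{\cite[Proposition~3.5]{BCK03} for $n=2$, \cite{MR13} for all $n$}]
\label{theorem:G}
One has $I_0^G(t)=[e^{tW}]$.
\end{theorem}

\begin{theorem}[{Quantum Lefschetz, \cite{Lee01}, \cite{CG07}; cf.~\cite[\S D]{CCGK16}}]
\label{theorem:Lefschetz}
Write $I_0^G(t)=\sum_{d\ge 0}g_dt^{Nd}$. Then
$$
I_0^Y(t)=e^{-ct}\sum_{d\ge 0}g_d\cdot(d_1d)!\cdots(d_ld)!\cdot t^{d_0d},
$$
where $c$ is the coefficient of $t$ in the last sum. In particular, $c=0$ for
$d_0>1$.
\end{theorem}

\section{Main theorem}
\label{section:main}

Introduce variables $z_{i,j}$, $i\in[1,k-1]$, $j\in[2,n]$, and put $z_{i,j}=1$
if $i=k$ or $j=1$. Let $\varphi_s(z)$ be the result of substituting $z_{i,j}$ for
$a_{i,j}$ in $T_s$, and put
$$
P(z)=\varphi_1(z)\cdots\varphi_N(z).
$$
This is a non-zero Laurent polynomial that depends only on $G$. For $n=2$,
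writing $z_i=z_{i,2}$, we have
\begin{equation}\label{eq:P}
P(z)=(z_1+\ldots+z_k)\prod_{i=1}^{k-1}\left(1+\frac{z_{i+1}}{z_i}\right),\qquad z_k=1.
\end{equation}

Pick an element $s_p\in E_p$ for each $p\in[0,l]$. Introduce a variable $x_s$ for
each of the remaining $s\in[1,N]$, and put $x_{s_0}=\ldots=x_{s_l}=1$. Let
$L_p=\sum_{s\in E_p}x_s$ for $p\in[1,l]$, and define
\begin{equation}\label{eq:f}
M=P(z)\cdot\frac{L_1^{d_1}\cdots L_l^{d_l}}{x_1\cdots x_N},\qquad
f_Y=M+\sum_{s\in E_0\setminus\{s_0\}}x_s.
\end{equation}
Thus $f_Y$ is a Laurent polynomial in $(k-1)(n-1)+(N-l-1)=nk-l$ variables. For
$n=2$ it is the polynomial of Theorem~\ref{theorem:intro} with the variables
renamed.

\begin{theorem}\label{theorem:main}
For every partition~\eqref{eq:partition} the following assertions hold.
\begin{itemize}
\item[(i)] There is a map $\Psi\colon(\C^*)^{nk-l}\dashrightarrow\TT$,
birational onto $LG(Y)$, such that $\Psi^*\Sigma_0=f_Y$.
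\item[(ii)] For $l\ge 1$ the map $\Psi$ decomposes as
$$
\TT_l\stackrel{\psi_l}{\dashrightarrow}\TT_{l-1}\dashrightarrow\ldots
\dashrightarrow\TT_1\stackrel{\psi_1}{\dashrightarrow}\TT_0=\TT,
\qquad \TT_p\cong(\C^*)^{nk-p},
$$
with the following property. Put $\Psi_0=\mathrm{id}$ and
$\Psi_p=\psi_1\circ\ldots\circ\psi_p$. Then for each $p\in[1,l]$ the map $\psi_p$
is birational onto the hypersurface
$\{\Psi_{p-1}^*\Sigma_p=1\}\subset\TT_{p-1}$, and $\Psi_p^*W$ is a Laurent
polynomial.
\end{itemize}
\end{theorem}

\begin{remark}
Assertion~(ii) contains~\cite[Theorem~5.3]{PSh14}, which is phrased in terms of
a quiver $\QQ_0$ whose arrows are the monomials of $W$. In that language the
monomials of one $T_s$ form a basic block, and a block of size $d$ is a union of
$d$ basic blocks with consecutive numbers $s$. Take $E_1,\ldots,E_l$ to be
consecutive intervals starting from $1$, and let $B_1,\ldots,B_l$ be the
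corresponding blocks. The triplet $(\QQ_p,V_p,R_p)$ required there consists of
the quiver $\QQ_0$ without the arrows of $B_1,\ldots,B_p$, the coordinates
on~$\TT_p$, and the functions $R_p(i,j)=\Psi_p^*a_{i,j}$, where
$a_{0,1}=a_{k,n+1}=1$. The function associated to this triplet is
$$
F_{\QQ_p,V_p,R_p}=\Psi_p^*(W-\Sigma_1-\ldots-\Sigma_p)=\Psi_p^*W-p.
$$
\end{remark}

\section{Basic blocks}
\label{section:blocks}

The next lemma is the only place where the shape of the functions~\eqref{eq:T}
matters. Let $Z$ be the torus with coordinates $z_{i,j}$.

\begin{lemma}\label{lemma:product}
An invertible monomial change of variables identifies $\TT$ with
$$
\{(u,z)\in(\C^*)^N\times Z\mid u_1\cdots u_N=1\}
$$
so that $T_s=u_s\varphi_s(z)$ for all $s\in[1,N]$. Consequently, the functions
$T_s$ and $z_{i,j}$ identify the open subset $\TT^\circ=\{P(z)\neq 0\}$ of $\TT$
with
$$
\{(T,z)\in(\C^*)^N\times Z\mid T_1\cdots T_N=P(z)\}.
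$$
\end{lemma}

\begin{proof}
Put
$$
a_{i,j}=(u_1\cdots u_i)\cdot(u_{k+1}\cdots u_{k+j-1})\cdot z_{i,j}.
$$
Then $a_{1,1},\ldots,a_{k,1},a_{k,2},\ldots,a_{k,n}$ are the successive products
$u_1,u_1u_2,\ldots,u_1\cdots u_{N-1}$. So all $u_s$, and hence all $z_{i,j}$, are
Laurent monomials in the $a_{i,j}$, and the change of variables is invertible.
Substituting it in~\eqref{eq:T} gives $T_s=u_s\varphi_s(z)$. The inverse of the
second identification is $u_s=T_s/\varphi_s(z)$.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(i) By Lemma~\ref{lemma:product}, the set $LG(Y)\cap\TT^\circ$ is given in
$(\C^*)^N\times Z$ by
$$
T_1\cdots T_N=P(z),\qquad \sum_{s\in E_p}T_s=1,\quad p\in[1,l].
$$
On the open subset $U=\{PL_1\cdots L_l\neq 0\}$ of the torus with coordinates
$(x,z)$ define $\Psi$ by keeping $z$ and setting
\begin{equation}\label{eq:Psi}
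T_s=
\begin{cases}
x_s/L_p & \text{for } s\in E_p,\ p\in[1,l],\\
x_s & \text{for } s\in E_0\setminus\{s_0\}.
\end{cases}
\end{equation}
The linear equations are satisfied, and the product equation says that
$T_{s_0}=M$. Hence $\Psi^*\Sigma_0=f_Y$. The map $\Psi$ is an isomorphism of $U$
onto $LG(Y)\cap\TT^\circ$. Indeed, its inverse is $x_s=T_s/T_{s_p}$ in the first
line of~\eqref{eq:Psi}, which gives $L_p=1/T_{s_p}$, and $x_s=T_s$ in the second.

It remains to see that $LG(Y)\cap\TT^\circ$ is dense in $LG(Y)$. Given
$(u,z)\in LG(Y)$, take $z'$ close to $z$ with $P(z')\neq 0$. The numbers
$\lambda_p=\Sigma_p(u,z')$, $p\in[1,l]$, are close to~$1$. Divide $u_s$ by
$\lambda_p$ for $s\in E_p$, and multiply $u_{s_0}$ by $\prod\lambda_p^{d_p}$.
This moves $(u,z')$ to a point of $LG(Y)\cap\TT^\circ$ close to $(u,z)$.

(ii) For $p\in[1,l]$ let $\Psi_p\colon\TT_p\dashrightarrow\TT$ be the map given
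by~(i) for the partition in which $E_{p+1},\ldots,E_l$ are merged with $E_0$, and
$s_0,\ldots,s_p$ are the same as before. Then $\Psi_p^*W-p$ is a Laurent
polynomial of the form~\eqref{eq:f}, and $\psi_1=\Psi_1$ is birational onto
$\{\Sigma_1=1\}$. For $p\ge 2$ all the $x_s$, $s\in E_p$, are coordinates on
$\TT_{p-1}$, and the hypersurface $\{\Psi_{p-1}^*\Sigma_p=1\}$ is the hyperplane
$\sum_{s\in E_p}x_s=1$. Define $\psi_p$ by $\psi_p^*x_s=x_s/L_p$ for $s\in E_p$,
keeping the other coordinates. It is birational onto this hyperplane, with the
inverse given by the ratios $x_s/x_{s_p}$. By~\eqref{eq:Psi} we have
$\Psi_{p-1}\circ\psi_p=\Psi_p$ on $\{PL_1\cdots L_p\neq 0\}$.
\end{proof}

\section{Periods}
\label{section:periods}

\begin{proposition}\label{proposition:periods}
One has
$$
[e^{tW}]=\sum_{d\ge 0}\frac{[P^d]}{d!^N}\,t^{Nd},\qquad
[e^{tf_Y}]=\sum_{d\ge 0}\frac{[P^d]}{d!^N}\,(d_1d)!\cdots(d_ld)!\,t^{d_0d}.
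$$
\end{proposition}

\begin{proof}
An invertible monomial change of variables preserves constant terms, so we may
use the coordinates $(u,z)$, in which $e^{tW}=\prod_se^{tu_s\varphi_s(z)}$. A
monomial $u_1^{m_1}\cdots u_N^{m_N}$ is constant on the torus $u_1\cdots u_N=1$
exactly when all $m_s$ are equal to the same number~$d$. This gives the first
formula.

For the second one, write
$$
e^{tf_Y}=\sum_{d\ge 0}\frac{t^d}{d!}\cdot P(z)^d\cdot
\prod_{p=1}^l\frac{L_p^{d_pd}}{\prod_{s\in E_p}x_s^d}\cdot
\prod_{s\in E_0\setminus\{s_0\}}\frac{e^{tx_s}}{x_s^d}.
$$
The factors of each summand involve disjoint groups of the variables $x$
and~$z$, so their constant terms multiply. The factor indexed by $p$ contributes
the multinomial coefficient $(d_pd)!/d!^{d_p}$, and each of the $d_0-1$ factors
indexed by $s$ contributes $t^d/d!$.
\end{proof}

\begin{corollary}\label{corollary:main}
The Laurent polynomial $f_Y-[f_Y]$ is a weak Landau--Ginzburg model of $Y$. If
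$d_0>1$, then $[f_Y]=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:G} and the first formula of
Proposition~\ref{proposition:periods} we have $g_d=[P^d]/d!^N$. By the second
formula, the sum in Theorem~\ref{theorem:Lefschetz} equals $[e^{tf_Y}]$. Hence
$c=[f_Y]$ and $I_0^Y(t)=e^{-ct}[e^{tf_Y}]=[e^{t(f_Y-c)}]$.
\end{proof}

Theorem~\ref{theorem:intro} is now proved.

\begin{remark}
We had no need for Givental's integral, but the same count identifies it with
the main period of $f_Y$, as in~\cite[Proposition~10.5]{PSh14}. This integral is
the mean value of $(1-t\Sigma_0)^{-1}\prod_{p=1}^l(1-\Sigma_p)^{-1}$ over a
compact torus $\{|a_{i,j}|=\varepsilon_{i,j}\}$ on which
$|\Sigma_1|,\ldots,|\Sigma_l|<1$; for instance, take $|z_{i,j}|=1$ and $|u_s|$
small for $s\neq s_0$. Expand the integrand in the $T_s=u_s\varphi_s(z)$. Only
the powers of $T_1\cdots T_N=P$ contribute, so the integral equals
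$$
\sum_{d\ge 0}[P^d]\prod_{p=0}^l\frac{(d_pd)!}{d!^{d_p}}\cdot t^{d_0d}
=\sum_{m\ge 0}[f_Y^m]\,t^m.
$$
\end{remark}

\section{Examples}
\label{section:examples}

\begin{example}
For $\G(2,4)$ formula~\eqref{eq:P} reads $P=(1+z)^2/z$. A smooth hyperplane
section is a quadric threefold, and we obtain its usual model
$$
f_Y=y_1+y_2+\frac{(1+z)^2}{z\,y_1y_2}.
$$
\end{example}

\begin{example}
For $\G(2,5)$ we have
$$
P=(z_1+z_2+1)\left(1+\frac{z_2}{z_1}\right)\left(1+\frac{1}{z_2}\right),\qquad
[P^d]=\sum_{r=0}^d\binom{d}{r}^2\binom{d+r}{r}.
$$
These are the Ap\'ery numbers $1,3,19,147,\ldots$ The section by three
hyperplanes is the del Pezzo threefold of degree $5$. For it $f_Y=y+P/y$ and
$$
\widetilde{I}_0^Y=1+6t^2+114t^4+2940t^6+\ldots
$$
The section by two hyperplanes and a quadric is a Fano threefold of index $1$ and
degree $10$. For it $f_Y=P\cdot(1+x)^2/x$ has constant term $6$, and $f_Y-6$ gives
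$$
\widetilde{I}_0^Y=1+78t^2+1320t^3+\ldots
$$
Both series agree with those in~\cite{CCGK16}.
\end{example}

\section{Discussion}
\label{section:discussion}

In~\cite[\S13]{PSh14} it is asked whether different nef-partitions lead to
equivalent Laurent polynomials; for results of this kind on toric complete
intersections see~\cite{Li13} and~\cite[Theorem~5.1]{CKP14}. Up to renaming the
variables, the polynomial~\eqref{eq:f} depends only on $G$ and the degrees. Thus
Theorem~\ref{theorem:main} has the following consequence.

\begin{corollary}
The BCFKS models of $Y$ for any two partitions~\eqref{eq:partition} are related by
a birational map that preserves the superpotentials.
\end{corollary}

In particular, the polynomials of~\cite{PSh14} and~\cite{PSh15} are obtained from
$f_Y$, up to an additive constant, by birational changes of variables. We make no
claim about decomposing these changes into elementary mutations.

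A toric Landau--Ginzburg model is a weak one that also has a Calabi--Yau
compactification and comes from a toric degeneration. These two conditions are
posed as problems in~\cite[\S13]{PSh14}, and we have not considered them.

\begin{problem}
Use~\eqref{eq:product} to derive the Calabi--Yau and the toric conditions for
$f_Y$ from the case of projective spaces and from properties of the single
polynomial~$P$.
\end{problem}

\end{document}
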